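\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[The sharp discrete Hardy uncertainty principle]{The sharp Hardy uncertainty principle for discrete Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a non-trivial solution of a Schr\"odinger equation on $\Z^d$ with a bounded, complex, time-dependent potential can decay at two different times. The threshold is that of the free equation, and we classify all solutions which attain it. The sharp threshold is also obtained for translation invariant Hamiltonians of any finite range. The main tool is a discrete Carleman estimate with a slightly convexified limiting weight.
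\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with uniqueness from decay at two times for the discrete Schr\"odinger equation
\begin{equation}\label{eq:Sch}
\p_t u=i\big(\D_d u+V(t,x)u\big)\quad\text{in }[0,T]\times\Z^d,
\end{equation}
where $\D_d f(x):=\sum_{j=1}^d(f(x+e_j)+f(x-e_j)-2f(x))$. The potential $V$ is complex valued, measurable and bounded, and is subject to no other condition. Solutions are understood to lie in $C([0,T];\ell^2(\Z^d))$. They are then Lipschitz continuous in $t$ and determined by their value at any one time.

In $\R^d$, Hardy's uncertainty principle \cite{H33} states that a free solution with $|u(0,x)|\le Ce^{-|x|^2/\alpha^2}$ and $|u(T,x)|\le Ce^{-|x|^2/\beta^2}$ vanishes if $\alpha\beta<4T$, and is a multiple of one explicit Gaussian if $\alpha\beta=4T$. Escauriaza, Kenig, Ponce and Vega \cite{EKPV08,EKPV10} extended the first statement to a large class of bounded potentials. They also showed that uniqueness in the endpoint case can be destroyed by a complex potential.

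On the lattice, Gaussians are replaced by Bessel functions, which decay like $a^{n}/n!$. The sharp result for the free equation is due to Fern\'andez-Bertolin \cite{F19} and to Jaming, Lyubarskii, Malinnikova and Perfekt \cite{JLMP18}. For time-independent operators in one dimension, the sharp exponential rate was obtained in \cite{JLMP18,AT17,LM18}. These proofs use entire functions and spectral theory. For time-dependent potentials, and hence for nonlinear equations, the known results are far from the free threshold. They give $u\equiv0$ for $T=1$ under the condition
\begin{equation}\label{eq:old}
\sum_{x\in\Z^d}(1+|x|)^{2\gamma|x|}\big(|u(0,x)|^2+|u(1,x)|^2\big)<\infty,
\end{equation}
with $\gamma>(3+\sqrt3)/2$ for $d=1$ \cite{JLMP18}, and with $\gamma$ larger than a dimensional constant in general \cite{FV17}. The free equation only shows that $\gamma\ge1$ is necessary. To our knowledge, both the optimal $\gamma$ and the finer question of the optimal constant in $a^n/n!$ have remained open; see \cite{FM21} for a survey. Recent progress on lattice unique continuation such as \cite{GL26,LW26} concerns stationary equations. Here we answer both questions in every dimension, and we also settle the endpoint case.

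\subsection{Main results}
For $a>0$ let $G_a(x):=\prod_{j=1}^d a^{|x_j|}/|x_j|!$. Our first result says that both halves of Hardy's theorem survive the addition of an arbitrary bounded potential.

\begin{thm}\label{thm:Hardy}
Let $u$ solve \eqref{eq:Sch}, let $a,b>0$, and assume that
\begin{equation}\label{eq:two}
|u(0,x)|\le CG_a(x),\qquad |u(T,x)|\le CG_b(x)\qquad\text{for all }x\in\Z^d .
\end{equation}
If $a+b<T$, then $u\equiv0$. If $a+b=T$, then $u(a,\cdot)$ is a multiple of $\delta_0$. Conversely, if $a+b=T$, then for every $V$ the solution with $u(a,\cdot)=\delta_0$ satisfies \eqref{eq:two}.
\end{thm}

In fact, decay in a single direction suffices, and the endpoint can be resolved up to the exact power of $n$. Let $U_n(t)$ denote the $\ell^2$ norm of $u(t,\cdot)$ on the hyperplane $\{x_1=n\}$.

\begin{thm}\label{thm:end}
Let $u$ solve \eqref{eq:Sch}, let $a,b>0$ with $a+b=T$, and let $m\in\Z$. The following are equivalent, all asymptotics being taken as $n\to+\infty$.
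\begin{enumerate}
\item[(i)] $U_n(0)=o(n^ma^n/n!)$, and $U_n(T)=O(n^pb^n/n!)$ for some $p$.
\item[(ii)] $u(a,x)=0$ whenever $x_1\ge m$.
\item[(iii)] $U_n(0)=O(n^{m-1}a^n/n!)$ and $U_n(T)=O(n^{m-1}b^n/n!)$.
\end{enumerate}
\end{thm}

Applying this with $m=0$ in the directions $\pm e_1$, we see that $u(0,\cdot)/G_a\in\ell^2$ and $u(T,\cdot)/G_b\in\ell^2$ force $u\equiv0$ when $a+b=T$. Thus the endpoint counterexample of \cite{EKPV10} has no analogue on the lattice.

The location of the threshold can be found for much more general equations,
\begin{equation}\label{eq:gen}
\p_tu=i(Hu+Vu),\qquad Hf(x):=\sum_{y\in\Sigma}h_yf(x-y),
\end{equation}
where $\Sigma\subset\Z^d$ is finite and $h_y\in\C\setminus\{0\}$. Let $\nu\in\Z^d$ be a primitive vector such that $s:=\max_{y\in\Sigma}\nu\cdot y$ is positive and is attained at a single point $y_*$. Such a vector exists unless $H$ is a multiple of the identity. By rescaling time we normalize $|h_{y_*}|=1$. Now let $U_n(t)$ be the $\ell^2$ norm of $u(t,\cdot)$ on $\{\nu\cdot x=n\}$, and define the \emph{decay rate}
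\begin{equation}\label{eq:rate}
r(t):=\limsup_{n\to+\infty}\big(\kappa_nU_n(t)\big)^{s/n},\qquad \kappa_n:=(n!\,s^{-n})^{1/s}.
\end{equation}
For \eqref{eq:Sch} we take $\nu=e_1$, so that $s=1$ and $\kappa_n=n!$. Other examples are the triangular lattice, the discrete bi-Laplacian and, since $H$ need not be symmetric, the discrete heat equation.

\begin{thm}\label{thm:conv}
Let $u\not\equiv0$ solve \eqref{eq:gen} with bounded $V$, and assume that $r$ is finite at one time. Then $r$ is finite on $[0,T]$,
\[
|r(t_1)-r(t_2)|\le|t_1-t_2|\le r(t_1)+r(t_2)\qquad\text{for all }t_1,t_2\in[0,T],
\]
and the function $t\mapsto r(t)^2-t^2$ is convex.
\end{thm}

In particular, $r(0)+r(T)<T$ implies $u\equiv0$. This is optimal for every $H$ and $V$, since by the first inequality the solution with $u(a,\cdot)=\delta_0$ has $r(t)\le|t-a|$. The convexity statement is optimal as well: for $z\in\C$, the free solution $e^{-2dit}\prod_ji^{x_j}J_{x_j}(2(t-z))$ of \eqref{eq:Sch} has $r(t)=|t-z|$. Condition \eqref{eq:old} with $\gamma=1$ gives $r(0)+r(1)\le2/e<1$, so $\gamma=1$ is the optimal exponent in every dimension.

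\begin{rmk}
Let $F:\C\to\C$ be locally Lipschitz, and let $u,v\in C^1([0,T];\ell^2(\Z^d))$ solve $\p_tu=i(\D_du+F(u))$. Then $u-v$ solves \eqref{eq:Sch} with a bounded potential, so all three theorems apply to it. This covers the discrete nonlinear Schr\"odinger equation.
\end{rmk}

\subsection{Main ideas}
Our Carleman estimate is an analogue of the one by which Fern\'andez-Bertolin, Roncal, R\"uland and Stan \cite{FRRS21} proved three balls inequalities on the lattice. They conjugate the difference operator by a weight that is only slightly more convex than a limiting Carleman weight, compute the discrete commutator, and compare it with the commutator of a model operator. The small surplus of convexity pays for the error terms and for the potential.

In \cite{FRRS21} the weight changes little from one site to the next, and the model is the continuum Laplacian. Our weights grow by an unbounded factor per step, so that only the longest hop towards infinity remains of leading order. For \eqref{eq:Sch} the model is therefore $\p_tu_n=u_{n-1}$. Its solutions $(t-z)^n/n!$ suggest weights built from
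\begin{equation}\label{eq:rho}
\rho(t)=\rho_\beta(t):=\sqrt{(t-t_0)^2+\beta},\qquad t_0\in\R,\ \beta>0.
\end{equation}
Our main observation is that $n!\,\rho(t)^{-n-1/2}$ is an exact limiting weight for the model: the commutator vanishes identically (Remark \ref{rmk:lim}). Convexifying by a factor $\lambda^n$ leads to the following estimate, which is uniform as $\beta\to0$.

\begin{thm}\label{thm:Carl}
Let $H$, $\nu$, $s$ be as above, let $\lambda>1$, and set
\[
\phi(t,x):=\log\kappa_{\nu\cdot x}+\frac{\nu\cdot x}{s}\log\frac{\lambda}{\rho(t)} .
\]
There are $m\in\N$ and $C>0$, depending only on $H,\nu,\lambda,T$, such that for all $t_0\in[0,T]$, $\beta\in(0,1]$ and $v\in C^1_c((0,T)\times\{\nu\cdot x\ge m\})$,
\[
\int_0^T\sum_{\nu\cdot x\ge m}(\nu\cdot x)\,e^{2\phi}|v|^2\,dt\le C\int_0^T\sum_{\nu\cdot x\ge m}\rho^2e^{2\phi}|(\p_t-iH)v|^2\,dt .
\]
\end{thm}

A solution is not known in advance to decay as fast as these weights require. We therefore reduce the convexification beyond a large level, in the manner of Froese and Herbst \cite{FH82}, and obtain a maximum principle for $r/\rho_\beta$. This allows us to lower $\beta$ continuously. The idea of improving a time-dependent weight until it becomes optimal, and of multiplying the commutator by a function of time, comes from \cite{EKPV10}.

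At the endpoint there is no room for convexification. There we use logarithmic convexity, as in \cite{AN67,EKPV08} and, on the lattice, \cite{JLMP18,FV17}, for a one-parameter family of limiting weights. The parameter is sent to zero together with $\beta$.

\subsection{Outline of the article}
Section \ref{sec:comm} contains the computation of the commutator, and Section \ref{sec:Carl} the proof of Theorem \ref{thm:Carl}. Theorems \ref{thm:Hardy}--\ref{thm:conv} are proved in Section \ref{sec:main}. In Section \ref{sec:rem} we discuss unbounded potentials and trees.

\subsection{Remarks on the notation}
The letter $C$ stands for a positive constant which may change from line to line. The norm of a Hilbert space $X$ is written $|\cdot|$, while $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $\ell^2(\N_0;X)$. Sequences indexed by $\N_0$ are extended by zero to negative indices. Relations involving time derivatives hold almost everywhere.

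\section{The Conjugated Operator and the Commutator}\label{sec:comm}

We first rewrite \eqref{eq:gen} as a problem for sequences. Choose $e\in\Z^d$ with $\nu\cdot e=1$, let $X:=\ell^2(\{x\in\Z^d:\nu\cdot x=0\})$, and put $u_n(t):=u(t,ne+\cdot)\in X$. Then $|u_n(t)|=U_n(t)$. Sorting the terms of $H$ by the value of $\nu\cdot y$, we find
\begin{equation}\label{eq:ineq}
|\cL u_n|\le M_n\sum_{j=0}^q|u_{n+j}|,\qquad \cL u_n:=\p_tu_n-\sum_{j=1}^sP_ju_{n-j},
\end{equation}
for all $n\in\Z$, with a fixed $q\in\N_0$ and with $M_n$ independent of $n$. Here $P_j$ is $i$ times the sum over $\nu\cdot y=j$ of $h_y$ times the translation by $y-je$. Therefore
\begin{equation}\label{eq:P}
P_1,\dots,P_s\text{ are bounded},\qquad P_j^*P_l=P_lP_j^*\ \text{ for all }j,l,\qquad P_s\text{ is unitary}.
\end{equation}

From now on, $X$ is any Hilbert space and the $P_j$ are any operators satisfying \eqref{eq:P}. We call a sequence $(u_n)_{n\ge0}$ of Lipschitz maps $[0,T]\to X$ \emph{admissible} if $\sup_{n,t}|u_n(t)|<\infty$ and \eqref{eq:ineq} holds for $n\ge s$ with $M_n=o(\sqrt n)$. Its decay rate $r$ is defined by \eqref{eq:rate} with $U_n=|u_n|$.

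Let $k\in\R$, and let $\alpha_n>0$, $n\ge1$, satisfy $\alpha_n=O(n)$. Put $\alpha_0:=0$. With $\rho$ as in \eqref{eq:rho}, we consider the weights
\begin{equation}\label{eq:w}
w_n(t):=c_n\,\rho(t)^{-\frac ns-k},\qquad c_0:=1,\quad c_n:=\alpha_1\cdots\alpha_n,
\end{equation}
and the operators
\[
(Bf)_n:=\alpha_nf_{n-1},\qquad (Kf)_n:=\Big(\frac ns+k\Big)f_n,\qquad Q_j:=\rho^{-j/s}P_jB^j,\qquad Q:=\sum_{j=1}^sQ_j .
\]
If $f_n=w_nv_n$, then $w_n\cL v_n=(\p_tf-Sf-Af)_n$ for $n\ge0$, where
\[
S:=\frac12(Q+Q^*)-\frac{\rho'}{\rho}K,\qquad A:=\frac12(Q-Q^*)
\]
are symmetric and antisymmetric, respectively. Let $\cD$ be the class of sequences of Lipschitz maps $f_n:[0,T]\to X$ with $|f_n|+|\p_tf_n|\le C\theta^n$ for some $\theta<1$. All operators above are banded with polynomially bounded entries. Hence, for $f\in\cD$, the series below converge geometrically and can be differentiated term by term.

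\begin{lem}\label{lem:id}
For $f\in\cD$ and $g:=\p_tf-Sf-Af$ we have
\begin{equation}\label{eq:id}
\frac{d}{dt}\big[\rho^2(Sf,f)\big]=(\cC f,f)+2\rho^2\Big\|Sf+\frac g2\Big\|^2-\frac{\rho^2}2\|g\|^2,
\end{equation}
where
\begin{equation}\label{eq:C}
\cC=\frac12\sum_{j,l=1}^s\rho^{2-\frac{j+l}s}P_j^*P_l\,[(B^*)^j,B^l]-K+\rho'\sum_{j=1}^{s-1}\Big(1-\frac js\Big)\rho^{1-\frac js}\big(P_jB^j+P_j^*(B^*)^j\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\p_tf=Af+Sf+g$ and $2\re(Sf,Af)=([S,A]f,f)$, the left hand side of \eqref{eq:id} equals $(\cC f,f)+2\rho^2\re(Sf,Sf+g)$ with $\cC:=(\rho^2S)'+\rho^2[S,A]$. Completing the square gives \eqref{eq:id}. From $[K,Q_j]=\frac jsQ_j$ and $(\rho\rho')'=1$ we obtain
\begin{align*}
\rho^2[S,A]&=\frac{\rho^2}2[Q^*,Q]-\frac{\rho\rho'}2\sum_{j=1}^s\frac js(Q_j+Q_j^*),\\
(\rho^2S)'&=\frac{\rho\rho'}2\sum_{j=1}^s\Big(2-\frac js\Big)(Q_j+Q_j^*)-K .
\end{align*}
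We add these identities and expand $[Q^*,Q]$ using \eqref{eq:P}. This yields \eqref{eq:C}.
\end{proof}

\begin{rmk}\label{rmk:lim}
For $s=1$ the operator $\cC$ is diagonal:
\[
(\cC f)_n=\Big(\frac{\alpha_{n+1}^2-\alpha_n^2}{2}-n-k\Big)f_n .
\]
Thus $\cC=0$ if $k>0$ and $\alpha_n^2=n(n-1+2k)$. For $k=\frac12$ this is the weight $n!\,\rho^{-n-1/2}$. With these choices $[K,B]=B$ and $[B^*,B]=2K$. These are the commutation relations of $\mathfrak{sl}_2$, the algebra which in the continuum is spanned by $\D$, $|x|^2$ and the generator of dilations.
\end{rmk}

\section{Proof of the Carleman Estimate from Theorem \ref{thm:Carl}}\label{sec:Carl}

We prove the estimate for a slightly larger family of weights. For $1<\lambda_1\le\lambda_2$ and $N\in\N$ let
\begin{equation}\label{eq:alpha}
\alpha_n:=\gamma_n^{\frac1{2s}},\qquad\gamma_n:=s^{-2}\big(\lambda_1^2n^2+(\lambda_2^2-\lambda_1^2)\min\{n,N\}^2\big).
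\end{equation}
Since $\prod_n(1+Cn^{-2})$ converges, we have
\begin{equation}\label{eq:c}
c_n\le\lambda_2^{n/s}\kappa_n\ \text{ with equality for }n\le N,\qquad c_n\le C_N\lambda_1^{n/s}\kappa_n .
\end{equation}
If $\rho\le R$ with $R\ge1$, then $\alpha_n\ge1$ for $n\ge s$ gives
\begin{equation}\label{eq:back}
w_n\le R^qw_{n+j}\qquad\text{for }n\ge s,\ 0\le j\le q .
\end{equation}

\begin{prop}\label{prop:Carl}
Let $1<\lambda_1\le\lambda_2$ and $R\ge1$. There is $m_0$, depending only on these numbers and on the $P_j$, with the following property. Let $w_n$ be given by \eqref{eq:w} and \eqref{eq:alpha}, with any $N$, any $k\le\frac12$, and any $t_0,\beta$ such that $\rho\le R$ on $[0,T]$. If $(w_nv_n)\in\cD$, $v(0)=v(T)=0$ and $v_n=0$ for $n<m_0$, then
\begin{equation}\label{eq:Carl}
\frac{\lambda_1^2-1}{s}\int_0^T\sum_nn\,w_n^2|v_n|^2\,dt\le\int_0^T\sum_n\rho^2w_n^2|\cL v_n|^2\,dt .
\end{equation}
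\end{prop}

\begin{proof}
Throughout the proof $n$ is large, and constants do not depend on $N,k,t_0,\beta$. By \eqref{eq:alpha},
\begin{equation}\label{eq:gamma}
\frac{n^2}{s^2}\le\gamma_n\le\frac{\lambda_2^2n^2}{s^2},\qquad\frac{2\lambda_1^2n}{s^2}\le\gamma_{n+1}-\gamma_n\le\frac{3\lambda_2^2n}{s^2}.
\end{equation}
In particular $\alpha_n\le Cn^{1/s}$, and $\alpha_l=\alpha_n(1+O(1/n))$ for $|l-n|\le s$.

\emph{Step 1: The error terms.} The commutator $[(B^*)^j,B^l]$ is a weighted shift. Its coefficient at $n$ is the difference of two products, each consisting of $j+l$ factors $\alpha_i$ with $|i-n|\le s$. This coefficient is therefore $O(n^{(j+l)/s-1})$, which is $O(n^{1-1/s})$ unless $j=l=s$. For $j<s$, the coefficients of $B^j$ are also $O(n^{1-1/s})$. All powers of $\rho$ in \eqref{eq:C} are non-negative, and $|\rho'|\le1$. Hence the terms of \eqref{eq:C} other than $\frac12[(B^*)^s,B^s]-K$ contribute at most $C\sum_nn^{1-1/s}|f_n|^2$ to $|(\cC f,f)|$.

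\emph{Step 2: The main term.} The operator $[(B^*)^s,B^s]$ is diagonal, with entries
\[
\prod_{j=1}^s\alpha_{n+j}^2-\prod_{j=1}^s\alpha_{n+j-s}^2 .
\]
We pass from the second product to the first by raising one index by one at a time. This takes $s^2$ steps. By the mean value theorem and \eqref{eq:gamma}, each step adds at least
\[
\gamma_n^{1-\frac1s}\cdot\frac1s\gamma_n^{\frac1s-1}\cdot\frac{2\lambda_1^2n}{s^2}\,\big(1-O(1/n)\big).
\]
So the entries are at least $2\lambda_1^2n/s-C$.

\emph{Step 3: Conclusion.} Let $f_n=w_nv_n$. Since $k\le\frac12$, for $m_0$ large the first two steps give
\[
(\cC f,f)\ge\sum_n\Big(\frac{\lambda_1^2-1}sn-Cn^{1-\frac1s}\Big)|f_n|^2\ge\frac{\lambda_1^2-1}{2s}\sum_nn|f_n|^2 .
\]
Integrating \eqref{eq:id} over $[0,T]$ yields $\int(\cC f,f)\,dt\le\frac12\int\rho^2\|g\|^2dt$, and \eqref{eq:Carl} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Carl}]
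Apply Proposition \ref{prop:Carl} with $\lambda_1=\lambda_2=\lambda$, $k=0$ and $R=T+1$, so that $w_n=e^\phi$ on $\{\nu\cdot x=n\}$. We have $\cL v_n=0$ for $n<m$. For $n\ge m$, the difference between $\cL v_n$ and $((\p_t-iH)v)_n$ is bounded by $C\sum_{j=0}^q|v_{n+j}|$. By \eqref{eq:back}, its contribution to \eqref{eq:Carl} is at most $C\int\sum_nw_n^2|v_n|^2dt$. This is absorbed into the left hand side if $m$ is large.
\end{proof}

\section{Proofs of Theorems \ref{thm:Hardy}, \ref{thm:end} and \ref{thm:conv}}\label{sec:main}

\subsection{Derivation of Theorem \ref{thm:Hardy} from Theorems \ref{thm:end} and \ref{thm:conv}}

\begin{proof}[Proof of Theorem \ref{thm:Hardy}]
By \eqref{eq:two}, $U_n(0)\le Ca^n/n!$ and $U_n(T)\le Cb^n/n!$. If $a+b<T$, Theorem \ref{thm:conv} gives $u\equiv0$. If $a+b=T$, Theorem \ref{thm:end} with $m=1$ shows that $u(a,x)=0$ for $x_1\ge1$. The same holds in each of the $2d$ coordinate directions, so $u(a,\cdot)$ is supported at the origin.

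For the converse, let $\mathcal{A}=\D_d+2d$ be the adjacency operator and $\sigma=|t-a|$. For any solution, the Picard series for $u(t)$ is dominated entrywise by $e^{\sigma(\mathcal A+2d+\|V\|_\infty)}|u(a)|$. The kernel of $e^{\sigma\mathcal A}$ is $\prod_jI_{|x_j-y_j|}(2\sigma)$, and
\[
I_n(2\sigma)=\sum_{j\ge0}\frac{\sigma^{n+2j}}{j!\,(n+j)!}\le e^{2\sigma}\frac{\sigma^n}{n!}.
\]
Hence
\begin{equation}\label{eq:Dyson}
|u(t,x)|\le C\sum_{y\in\Z^d}G_{|t-a|}(x-y)\,|u(a,y)| .
\end{equation}
For $u(a,\cdot)=\delta_0$ and $t\in\{0,T\}$ this is \eqref{eq:two}.
\end{proof}

\subsection{Derivation of Theorem \ref{thm:conv} from the Carleman estimate}
In this subsection $u$ is an admissible sequence. We begin with an elementary propagation bound.

\begin{lem}\label{lem:prop}
If $t_1\in[0,T]$ and $a>r(t_1)$, then $|u_n(t)|\le C\kappa_n^{-1}(a+|t-t_1|)^{n/s}$ for all $n$ and $t$. Consequently, either $r\equiv\infty$ or $r$ is $1$-Lipschitz. Moreover, if $\varrho$ is continuous and $r<\varrho$ on a compact set $\cI\subset[0,T]$, then for some $\theta<1$
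\begin{equation}\label{eq:unif}
|u_n(t)|\le C\theta^n\kappa_n^{-1}\varrho(t)^{n/s}\qquad\text{for }t\in\cI,\ n\ge0 .
\end{equation}
\end{lem}

\begin{proof}
The functions $y_n(\sigma):=|u_n(t_1\pm\sigma)|$, $\sigma\ge0$, satisfy
\[
y_n'\le(\mathcal My)_n:=y_{n-s}+\sum_{j=1}^{s-1}\|P_j\|\,y_{n-j}+M_n\sum_{j=0}^qy_{n+j}\qquad\text{for }n\ge s.
\]
Choose $a'>r(t_1)$ and $\eps>0$ with $a'+\eps T\le a$. Let $\ell(\sigma):=a'+(1+\eps)\sigma$ and
\[
Y_n:=C_0\kappa_n^{-1}\ell^{n/s},\qquad Z_n:=e^{n(1+\sigma)} .
\]
We have $Y_n'=(1+\eps)\frac n{s\ell}Y_n$. Further, $Y_{n-j}\le(\frac n{s\ell})^{j/s}Y_n$ for $1\le j\le s$, and $Y_{n+j}\le CY_n$ for $0\le j\le q$. Hence $Y_n'\ge(\mathcal MY)_n$ for $n\ge n_0$, where $n_0\ge s$ does not depend on $C_0$. After enlarging $n_0$, also $Z_n'=nZ_n\ge(\mathcal MZ)_n$ for $n\ge n_0$.

Choose $C_0$ so that $y_n\le Y_n$ at $\sigma=0$ for all $n$, and for all $\sigma$ when $n<n_0$. Given $\eta>0$, there is $n_1$ such that $y_n\le\eta Z_n$ for $n\ge n_1$. The coefficients of $\mathcal M$ are non-negative, so the function
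\[
W:=\sum_{n_0\le n<n_1}(y_n-Y_n-\eta Z_n)_+
\]
satisfies $W(0)=0$ and $W'\le CW$. Thus $W=0$. Letting $\eta\to0$ gives $y_n\le Y_n$, which is the first claim. The Lipschitz bound follows at once, and \eqref{eq:unif} follows by covering $\cI$ with finitely many short intervals.
\end{proof}

We assume from now on that $r$ is finite, and apply the Carleman estimate to $u$.

\begin{lem}\label{lem:apply}
Let $1<\lambda_1\le\lambda_2$ and $R\ge1$. There is $m\in\N$, independent of $N,t_0,\beta$, such that the following holds. Suppose that $\lambda_1r<\rho\le R$ on $[0,T]$. Let $w_n$ be given by \eqref{eq:w} and \eqref{eq:alpha} with $k=\frac12-\frac ms$, and let $\chi\in C_c^1(0,T)$. Then
\begin{equation}\label{eq:apply}
\int_0^T\chi^2\sum_{n\ge m}w_n^2|u_n|^2\,dt\le C\int_0^T(\chi')^2\sum_{n\ge m}w_n^2|u_n|^2\,dt+C,
\end{equation}
where $C$ is independent of $N$ and $\beta$.
\end{lem}

\begin{proof}
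Let $m\ge\max\{m_0,s\}$. Put $v_n:=\chi u_n$ for $n\ge m$, and $v_n:=0$ otherwise. By \eqref{eq:c}, \eqref{eq:unif} with $\varrho=\rho/\lambda_1$, and \eqref{eq:ineq}, we have $(w_nv_n)\in\cD$. So \eqref{eq:Carl} applies, and we estimate its right hand side.

For $n<m$ we have $\cL v_n=0$. For $m\le n<m+s$ we have $|\cL v_n|\le C$ and, by the choice of $k$,
\[
\rho^2w_n^2=c_n^2\rho^{1-2(n-m)/s}\le C\rho^{\frac2s-1}.
\]
The integral of the last function is bounded uniformly in $\beta$. For $n\ge m+s$,
\[
|\cL v_n|\le M_n\sum_{j=0}^q|v_{n+j}|+|\chi'||u_n| .
\]
By \eqref{eq:back}, the first term contributes at most
\[
C(R,q)\,\sup_{n\ge m}\frac{M_n^2}{n}\int_0^T\sum_nn\,w_n^2|v_n|^2\,dt .
\]
Since $M_n=o(\sqrt n)$, this is absorbed into the left hand side of \eqref{eq:Carl} once $m$ is large.
\end{proof}

Letting $N\to\infty$ turns this into a maximum principle.

\begin{lem}\label{lem:max}
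Let $\beta>0$ and suppose that $r<\rho$ on $[0,T]$. Then $r/\rho$ attains its maximum over $[0,T]$ at $t=0$ or $t=T$.
\end{lem}

\begin{proof}
Suppose not. Then there are $1<\lambda_1<\lambda_2$ such that $\lambda_1r<\rho$ on $[0,T]$, $\lambda_2r<\rho$ at $t=0$ and $t=T$, and $\lambda_2r>\rho$ at some point. By continuity, $\lambda_2r<\rho$ on $\cI:=[0,\delta]\cup[T-\delta,T]$ for some $\delta>0$. Take $\chi\in C_c^1(0,T)$ with $\chi=1$ on $[\delta,T-\delta]$.

By \eqref{eq:c} and \eqref{eq:unif} with $\varrho=\rho/\lambda_2$, the right hand side of \eqref{eq:apply} is bounded independently of $N$. As $N\to\infty$, Fatou's lemma gives
\[
\int_\delta^{T-\delta}\sum_{n\ge m}\kappa_n^2\Big(\frac{\lambda_2}{\rho}\Big)^{2n/s}|u_n|^2\,dt<\infty .
\]
Thus $\lambda_2r\le\rho$ almost everywhere in $[\delta,T-\delta]$. By continuity this holds on all of $[0,T]$, a contradiction.
\end{proof}

\begin{prop}\label{prop:comp}
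Let $t_0\in\R$ and $\beta_0\ge0$. If $r(t)^2\le(t-t_0)^2+\beta_0$ holds for $t=0$ and $t=T$, then it holds for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the set of $\beta>\beta_0$ such that $r<\rho_\beta$ on $[0,T]$. It is open and contains all large $\beta$. For $\beta\in\mathcal B$, Lemma \ref{lem:max} gives
\[
r\le\theta(\beta)\rho_\beta,\qquad\theta(\beta):=\max_{t\in\{0,T\}}\frac{\rho_{\beta_0}(t)}{\rho_\beta(t)} .
\]
Since $\theta$ is continuous and smaller than $1$ on $(\beta_0,\infty)$, the set $\mathcal B$ is closed in this interval. Hence $\mathcal B=(\beta_0,\infty)$, and we let $\beta\to\beta_0$.
\end{proof}

\begin{prop}\label{prop:van}
If $r(0)+r(T)<T$, then every $u_n$ vanishes on $(r(0),T-r(T))$.
\end{prop}

\begin{proof}
Let $\cI$ be a non-degenerate compact subinterval of $(r(0),T-r(T))$. Choose $\lambda>1$ such that $\lambda^2r(0)<t_0$ and $\lambda^2r(T)<T-t_0$ for all $t_0\in\cI$, and fix $t_0\in\cI$. By Proposition \ref{prop:comp} with $\beta_0=0$, we have $r<\rho_\beta$ for all $\beta>0$. Lemma \ref{lem:max} improves this to $\lambda^2r\le\rho_\beta$. Hence $\lambda^2r(t)\le|t-t_0|$.

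We apply Lemma \ref{lem:apply} with $\lambda_1=\lambda_2=\lambda$, $R=T+1$, $\beta\le1$, and $\chi=1$ in a neighbourhood of $\cI$. The integer $m$ does not depend on $t_0$ or $\beta$. On the support of $\chi'$ we have $\lambda r(t)<|t-t_0|\le\rho_\beta(t)$. By \eqref{eq:unif}, the right hand side of \eqref{eq:apply} therefore stays bounded as $\beta\to0$. It follows that
\[
\int_0^T\chi^2\,|t-t_0|^{-1-2(n-m)/s}\,|u_n(t)|^2\,dt<\infty\qquad\text{for }n\ge m .
\]
Since $u_n$ is continuous, $u_n(t_0)=0$. Thus $u_n=0$ on $\cI$ for all $n\ge m$.

Now \eqref{eq:ineq} with $n=m+s-1$ gives $P_su_{m-1}=0$ on $\cI$, so that $u_{m-1}=0$ on $\cI$. We conclude by downward induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The sequence $(u_n)_{n\ge0}$ from Section \ref{sec:comm} is admissible, so Lemma \ref{lem:prop} gives the finiteness of $r$ and the Lipschitz bound. We may restrict $u$ to any subinterval. It thus suffices to prove the remaining claims for the pair of times $0$ and $T$. Put $a=r(0)$ and $b=r(T)$.

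Suppose that $a+b<T$. By Proposition \ref{prop:van}, all $u_n$ with $n\ge0$ vanish on an interval. As \eqref{eq:ineq} holds for all $n\in\Z$, the downward induction continues to all $n<0$. Thus $u$ vanishes at some time, and hence identically, contrary to our assumption.

So $a+b\ge T$. Let $(t-t_0)^2+\beta_0$ be the monic quadratic polynomial with values $a^2$ at $0$ and $b^2$ at $T$. A computation gives
\[
4T^2\beta_0=\big((a+b)^2-T^2\big)\big(T^2-(a-b)^2\big)\ge0 .
\]
By Proposition \ref{prop:comp}, $r(t)^2\le(t-t_0)^2+\beta_0$ on $[0,T]$. This says that $r(t)^2-t^2$ lies below its chord.
\end{proof}

\subsection{Proof of Theorem \ref{thm:end}}
The main step is the following statement, for which we use the limiting weights of Remark \ref{rmk:lim}.

\begin{prop}\label{prop:end}
Let $s=1$, and let $u$ be admissible with bounded $M_n$. Let $a,b>0$ with $a+b=T$, and assume that for some $p\ge0$
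\[
\xi_n:=n!\,a^{-n}|u_n(0)|\to0,\qquad n!\,b^{-n}|u_n(T)|\le C(1+n)^p .
\]
Then $u_n(a)=0$ for all $n\ge0$.
\end{prop}

\begin{proof}
The hypotheses are inherited by the shifted sequence $(u_{n+1})_{n\ge0}$. So it suffices to show that $u_0(a)=0$. For $\eps\in(0,1]$ and $k\in(0,\frac12]$ let
\[
\rho(t)^2=(t-a)^2+\eps^2,\qquad\alpha_n^2=n(n-1+2k),\qquad f_n=w_nu_n,\qquad E(t):=1+\|f(t)\|^2 .
\]
Then $\cC=0$ by Remark \ref{rmk:lim}. For $n\ge1$,
\begin{equation}\label{eq:cn}
\frac{c_n^2}{(n!)^2}=\frac{2k}n\prod_{j=1}^{n-1}\Big(1+\frac{2k}j\Big)\le6k\,n^{2k-1}.
\end{equation}
Proposition \ref{prop:comp} gives $r(t)\le|t-a|<\rho(t)$. Hence $f\in\cD$ by \eqref{eq:unif} and \eqref{eq:ineq}. Below, the constants $C$ may depend on $u$, but not on $\eps$ or $k$.

\emph{Step 1: Logarithmic convexity.} We claim that
\begin{equation}\label{eq:logconv}
E(t)\le CE(0)^{1-\vartheta(t)}E(T)^{\vartheta(t)},\qquad\vartheta(t):=\frac{\int_0^t\rho^{-2}}{\int_0^T\rho^{-2}} .
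\end{equation}
Let $g=\p_tf-Sf-Af$. Since $u_0$ is Lipschitz, $|g_0|=\rho^{-k}|\p_tu_0|\le C\rho^{-1/2}$. For $n\ge1$ we have $\alpha_{n+1}\ge1$, so \eqref{eq:ineq} gives $|g_n|\le C\sum_{j=0}^q|f_{n+j}|$. Therefore
\begin{equation}\label{eq:g}
\|g\|^2\le C\rho^{-1}E .
\end{equation}
Put $\mathcal N:=\rho^2(Sf,f)/E$. We have $E'=2(Sf,f)+2\re(g,f)$, and hence
\[
(Sf,f)\,E'\le2\Big(\re\Big(Sf+\frac g2,f\Big)\Big)^2\le2\Big\|Sf+\frac g2\Big\|^2E .
\]
Together with \eqref{eq:id} and \eqref{eq:g}, this yields
\[
\mathcal N'\ge-\frac{\rho^2\|g\|^2}{2E}\ge-C_1\rho .
\]
So $\mathcal N+\Psi$ is non-decreasing, where $\Psi(t):=C_1\int_a^t\rho$. Since $\rho$ increases with $|t-a|$, we have $|\Psi|\le C_1\rho^2$. Using \eqref{eq:g} once more,
\[
\big|(\log E)'-2\rho^{-2}(\mathcal N+\Psi)\big|\le\frac{2\|g\|\|f\|}{E}+2C_1\le C\rho^{-1/2}\le C|t-a|^{-1/2}.
\]
The right hand side is integrable, and a primitive of $\rho^{-2}(\mathcal N+\Psi)$ is a convex function of $\vartheta$. Thus $\log E$ differs by at most $C$ from a convex function of $\vartheta$. This proves \eqref{eq:logconv}.

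\emph{Step 2: Choice of the parameters.} Fix $L\ge1$. For small $\eps$ take
\[
k:=\frac{L}{\log(1/\eps)},\qquad t_\eps:=a-\sqrt\eps ,
\]
so that $\eps^{-k}=e^L$. Since $\rho(t_\eps)^2\le2\eps$,
\begin{equation}\label{eq:low}
E(t_\eps)\ge\rho(t_\eps)^{-2k}|u_0(t_\eps)|^2\ge\tfrac12e^L|u_0(t_\eps)|^2 .
\end{equation}
Next, $\int_0^{t_\eps}\rho^{-2}\le\eps^{-1/2}$ and $\int_0^T\rho^{-2}\ge\eps^{-1}$, so that $\vartheta(t_\eps)\le\sqrt\eps$. By \eqref{eq:cn},
\[
E(T)\le1+C\sum_{n\ge0}(1+n)^{2p}(1+\eps^2b^{-2})^{-n}\le C\eps^{-4p-2}.
\]
Hence $E(T)^{\vartheta(t_\eps)}\to1$ as $\eps\to0$.

It remains to estimate $E(0)$. With $\delta:=\log(1+\eps^2a^{-2})$, \eqref{eq:cn} gives
\[
E(0)\le C+C\sum_{n\ge1}\mu_n\xi_n^2,\qquad\mu_n:=2k\,n^{2k-1}e^{-\delta n}.
\]
Here $\mu_n\le2k$, which tends to $0$ with $\eps$, while
\[
\sum_{n\ge1}\mu_n\le2k\int_0^\infty x^{2k-1}e^{-\delta x}\,dx=\Gamma(2k+1)\,\delta^{-2k}\le Ce^{4L}.
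\]
Since $\xi_n\to0$, it follows that $\sum_n\mu_n\xi_n^2\to0$ as $\eps\to0$ with $L$ fixed.

We insert these bounds and \eqref{eq:low} into \eqref{eq:logconv}, use $E(0)\ge1$, and let $\eps\to0$. This gives $e^L|u_0(a)|^2\le C$ with $C$ independent of $L$. Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Assume (i). Since $n^mn!/(n+m)!\to1$, the sequence $(u_{n+m})_{n\ge0}$ satisfies the hypotheses of Proposition \ref{prop:end}, which gives (ii).

Assume (ii), and let $\sigma=|t-a|$. By \eqref{eq:Dyson} and Young's inequality in the variables $x_2,\dots,x_d$, for $n\ge m$ we have
\[
U_n(t)\le C\sum_{l<m}\frac{\sigma^{n-l}}{(n-l)!}\,U_l(a)\le C\frac{\sigma^{n-m+1}}{(n-m+1)!}.
\]
For $t\in\{0,T\}$ this is (iii). Finally, (iii) clearly implies (i).
\end{proof}

\section{Remarks on Unbounded Potentials and Trees}\label{sec:rem}

Propositions \ref{prop:comp} and \ref{prop:van} only require $M_n=o(\sqrt n)$. For $d=1$, a bounded solution of \eqref{eq:Sch} with $r(0)+r(T)<T$ therefore vanishes on $(r(0),T-r(T))$ as soon as $\sup_t|V(t,n)|$ is finite for each $n$ and is $o(\sqrt n)$ as $n\to+\infty$. For the differential inequality \eqref{eq:ineq} this growth is optimal, as the following example in the spirit of Meshkov \cite{M92} shows.

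\begin{rmk}
Let $X=\C^2$ with basis $\mathbf e_0,\mathbf e_1$, let $s=1$ and $P_1=\mathrm{Id}$, and put $\zeta(x):=(1-|x|)_+$. For $\mu>0$ define
\[
u_n(t):=\frac{(-i\mu)^n}{n!}\sum_{j\ge0}\zeta(\sqrt n-j)\,e^{ij^2t/\mu}\,\mathbf e_{j\bmod2}.
\]
At most two consecutive terms are non-zero, and their amplitudes add up to $1$. Hence $|u_n(t)|$ is comparable to $\mu^n/n!$, and $r\equiv\mu$. On the other hand,
\[
|j^2\zeta(\sqrt n-j)-n\zeta(\sqrt{n-1}-j)|\le C\sqrt n,
\]
so that $|\p_tu_n-u_{n-1}|\le C\mu^{-1}\sqrt n\,|u_n|$. For $2\mu<T$, the conclusion of Proposition \ref{prop:van} thus fails with $M_n=O(\sqrt n)$. We do not know the optimal growth for real scalar potentials.
\end{rmk}

The freedom in the choice of $X$ also gives a sharp result on trees. Homogeneous trees were studied in \cite{FJ20}.

\begin{rmk}
Consider a rooted tree of bounded degree in which every vertex has a child, and let $|x|$ be the distance to the root. Let $u$ be a bounded solution of \eqref{eq:Sch} for the graph Laplacian, with bounded $V$, such that
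\[
|u(0,x)|\le C\frac{a^{|x|}}{|x|!},\qquad|u(T,x)|\le C\frac{b^{|x|}}{|x|!}.
\]
Let $(\omega_n)_{n\ge0}$ be the random ray from the root which moves to a uniformly chosen child at each step. Let $X$ be the $L^2$ space of its law, and put $u_n(t):=u(t,\omega_n)$. The sum of $u$ over the children of $\omega_n$ is a bounded multiple of the conditional expectation of $u_{n+1}$ given $\omega_n$. Hence \eqref{eq:ineq} holds with $s=q=1$, $P_1=i$ and bounded $M_n$. Every vertex is visited with positive probability. So Proposition \ref{prop:van} gives $u\equiv0$ if $a+b<T$. If $a+b=T$, Proposition \ref{prop:end} applied to $(u_{n+1})_{n\ge0}$ shows that $u(a,\cdot)$ is supported at the root.
\end{rmk}

\end{document}
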